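\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb,enumerate,colonequals}
\usepackage[T1]{fontenc}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\usepackage{microtype}
\usepackage{hyperref}

\begin{document}

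\title{Short proofs of the Bhargava--Poonen theorems on stacky curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhargava and Poonen showed that $1/2$ is the smallest genus in which
integral points on a stacky curve can violate the local-global principle.
We give short proofs of both halves of this result, in their original generality.
The failure in genus $1/2$ is detected by one Legendre symbol.
The principle in smaller genus follows from the implicit function theorem
on a single affine chart, together with \'etale descent.
\end{abstract}

\maketitle

\section{Introduction}

Let $\calO$ be the ring of $S$-integers of a global field $k$,
where $S$ is a nonempty finite set of places that includes the archimedean ones.
Write $k_v$ for the completion at a place $v$.
Let $\calO_v$ be its valuation ring if $v \notin S$, and $k_v$ itself if $v \in S$.
A stack over $\calO$ \defi{violates the local-global principle}
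if it has an $\calO_v$-point for each $v$ and yet has no $\calO$-point.
How small can the genus of a stacky curve with this property be?
(Definitions are recalled in Sections \ref{S:stacks} and~\ref{S:curves}.)
An example of genus $2/3$ is implicit in \cite[Section~8]{DG95}.
Bhargava and Poonen \cite{BP22} proved that the answer is $1/2$,
and our purpose is to simplify their proof.

One half of their result is an explicit example.

\begin{theorem}[{\cite[Theorem~1]{BP22}}]
\label{T:example}
Suppose that the primes $p \equiv q \equiv r \equiv 7 \pmod 8$
and the positive definite form $f=ax^2+bxy+cy^2 \in \Z[x,y]$ satisfy
\[
  b^2-4ac=-pqr, \qquad
  \leg{p}{q}=\leg{p}{r}=\leg{q}{r}=\leg{a}{q}=1, \qquad
  \leg{a}{p}=\leg{a}{r}=-1.
\]
Let $\calY \subset \PP^2_\Z$ be the conic $z^2=f(x,y)$.
Let $G$ be $\mu_2$ or $\Z/2\Z$, acting on $\calY$ by scaling $z$
$($through the nontrivial homomorphism $\Z/2\Z \to \mu_2$ in the second case$)$,
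and put $\calX \colonequals [\calY/G]$.
Then
\begin{enumerate}[\upshape (a)]
\item $\calX$ is a stacky curve of genus $1/2$ over $\Z$,
and is Deligne--Mumford if $G=\Z/2\Z$;
\item $\calX$ has points over $\R$ and over every $\Z_\ell$;
\item $\calX$ has no point over $\Z[1/(2pqr)]$, and hence none over $\Z$.
\end{enumerate}
\end{theorem}

\begin{remark}
The original proof of (c) examines the twists of $\calY$ case by case
at $p$, $q$, $r$, and $\infty$.
We dispose of them all at once with Gauss's genus character at $r$.
The closest earlier argument is that of Wu and Lv \cite{WL24},
who treat a different family of curves by using unit values of a form
to get local points and a single place to exclude global ones.
Santens \cite[Section~7]{San} explains Theorem~\ref{T:example}
by a Brauer--Manin obstruction.
\end{remark}

The other half says that there is no example of smaller genus.

\begin{theorem}[{\cite[Theorem~5]{BP22}}]
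\label{T:main}
A stacky curve $\calX$ over $\calO$ whose genus is less than $1/2$
has an $\calO$-point as soon as it has an $\calO_v$-point for each place $v$ of $k$.
\end{theorem}

As in \cite{BP22}, the plan is to find an affine line in the generic fiber
and to choose a point on it by approximation.
The difficulty is to ensure that this point is integral at the bad places,
where the fibers of $\calX$ are arbitrary.
For this, Bhargava and Poonen construct, for each local point,
an algebraic space covering $\calX$ to which the point lifts;
they then use analytification of algebraic spaces, Artin approximation,
and gluing over henselizations.
Christensen \cite{Chr20} and Santens \cite[Theorem~1.2]{San}
obtain stronger approximation theorems,
but these rest on a topology on the adelic points of a stack,
whose construction requires a more general lifting theorem.

Our observation is that the lifting theorem can be dispensed with.
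On \emph{any} smooth affine chart, a local point lifts after an unramified extension,
by Hensel's lemma.
Such an extension costs nothing:
since $\calX$ is separated, a rational point that is integral \'etale locally is integral.
So one chart serves for all places, only points of schemes need a topology,
and the implicit function theorem is the only analytic tool.
No result of \cite{BP22}, \cite{Chr20}, or \cite{San} is used below.

\section{Stacks}
\label{S:stacks}

Stacks are algebraic in the sense of \cite{SP};
in particular, ``separated'' means that the diagonal is proper.
We write $\calX(A)$ for the groupoid of morphisms $\Spec A \to \calX$ over the base.
We use two textbook facts repeatedly.
\begin{enumerate}[\upshape (F1)]
\item (Valuative criterion.)
If $I$ is a proper algebraic space over a Dedekind scheme,
then a section of $I$ over the generic points extends uniquely
to a section over the whole base \cite[Tag~0A40]{SP}.
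\item (Implicit function theorem.)
A smooth morphism of varieties over a local field $L$
induces an open map on $L$-points \cite[Proposition~3.5.73]{Poo17}.
\end{enumerate}

\section{Stacky curves}
\label{S:curves}

We keep the definitions of \cite{BP22}.
A finite-type stack $X$ over a field $k$ is a \defi{stacky curve}
if $X_\kbar$ is a smooth, separated, irreducible Deligne--Mumford stack of dimension~$1$
in which some nonempty open substack is a scheme.
A \defi{stacky curve over $\calO$} is a separated finite-type stack over $\calO$
whose generic fiber is a stacky curve.
Nothing is assumed about its other fibers,
and its genus is by definition that of the generic fiber.

A stacky curve $X$ has a coarse moduli space $\pi \colon X \to C$,
whose formation commutes with field extension,
and $C$ is a smooth geometrically integral curve.
\'Etale locally at $P \in C(\kbar)$, the stack $X_\kbar$ is the quotient
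of a Galois cover of $C_\kbar$, totally ramified above $P$, by its Galois group $G$.
(See \cite[Theorems 11.1.2 and~11.3.1]{Ols16}.)
Call $P$ \defi{stacky} if $G \ne 1$;
away from the stacky points, $\pi$ is an isomorphism.
Suppose that $C_\kbar$ is the complement of $m$ points
in a smooth projective curve of genus $g_0$.
The \defi{genus} $g$ of $X$ is then given by
\begin{equation}
\label{E:genus}
  2-2g = 2-2g_0-m-\sum_P \delta_P,
  \qquad
  \delta_P \colonequals \frac{1}{|G|}\sum_{i \ge 0}(|G_i|-1),
\end{equation}
where the $G_i$ are the ramification groups of the cover at $P$.

Let $\tau$ be a uniformizer at $P$.
At a point above $P$ of any \'etale chart of $X_\kbar$,
let $e_P$ and $d_P$ be the orders of vanishing of $\tau$ and $d\tau$.
Then $e_P=|G|$, and Hilbert's formula for the different says that $\delta_P=d_P/e_P$
\cite[IV, Proposition~4]{Ser79}.
Differentiating $\tau$ shows that $d_P \ge e_P-1$,
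with equality if and only if $\Char k \nmid e_P$.

\begin{lemma}
\label{L:coordinates}
Let $X$ be a stacky curve of genus less than $1/2$ over a global field $k$,
with a point over every $k_v$.
Then $X$ has an open substack $\Aff^1_k=\Spec k[t]$.
Moreover, there are an integer $n \ge 1$, a $\G_m$-torsor $T \to X$,
and a smooth morphism $(\alpha,\beta) \colon T \to \Aff^2_k$
such that the locus $\alpha \ne 0$ is the preimage of $\Aff^1_k$,
and $t=\beta/\alpha^n$ on this locus.
\end{lemma}

\begin{proof}
By \eqref{E:genus}, we have $g_0=m=0$ and $\sum d_P/e_P<1$.
Hence $C$ is a conic, and $d_P=e_P-1$ and $\Char k \nmid e_P$ for all $P$.
A stacky point contributes at least $1/2$ to the sum, so there is at most one.

Let $R \subset X$ be the ramification divisor,
i.e., the zero locus of $\pi^*\Omega_C \to \Omega_X$.
Suppose that there is a stacky point $P$.
Then $R_\kbar$ is nonempty and lies above $P$, and $\tau$ vanishes on it because $d_P<e_P$.
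So the scheme-theoretic image of $R_\kbar$ in $C_\kbar$ is the \emph{reduced} point $P$.
Since such images commute with field extension, $P \in C(k)$, even if $k$ is imperfect.
If there is no stacky point, let $P$ be any $k$-point of $C$;
one exists by the Hasse principle for conics.
In both cases $C \simeq \PP^1_k$,
and $\pi$ is an isomorphism above $C-\{P\}=\Spec k[t]$.

Put $n \colonequals e_P$ and $D \colonequals \pi^*P-R$.
On an \'etale chart over $\kbar$, near a point above $P$ with uniformizer $s$,
the divisor $D$ is cut out by $s$, and $t=us^{-n}$ for a unit $u$.
Let $T$ be the $\G_m$-torsor of generators of the invertible ideal $\calO_X(-D)$.
Let $\alpha$ be the tautological generator, viewed as a function on $T$,
and let $\beta \colonequals t\alpha^n$.
Let $\lambda$ denote a fiber coordinate on $T$.
Above $\Aff^1_k$ we have $(\alpha,\beta)=(\lambda,\lambda^n t)$, which is an open immersion.
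Above the chart we have $(\alpha,\beta)=(\lambda s,\lambda^n u)$, so $\beta$ is regular,
and at $s=0$,
\[
  d\alpha \wedge d\beta = n\lambda^n u \, ds \wedge d\lambda \ne 0.
\]
Thus $(\alpha,\beta)$ is \'etale.
\end{proof}

\begin{remark}
The Euler characteristic count in the first paragraph is that of \cite[Lemma~6]{BP22}.
The torsor is modeled on the map $\Aff^2-\{0\} \to \PP(1,n)$,
which Santens \cite[Section~3]{San} uses together with Hilbert's Theorem~90.
He identifies $X$ with $\PP(1,n)$ through the classification of tame stacky curves
as root stacks; we do not need this identification.
\end{remark}

\section{Proof of Theorem~\ref{T:example}: one Legendre symbol}

(a)
Since $\calY$ is projective and $G$ is finite and flat, $\calX$ is proper over $\Z$.
It is Deligne--Mumford over any base on which $G$ is \'etale.
The map $(x:y)$ makes the smooth conic $\calY_\Qbar$ a $G$-cover of $\PP^1$,
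branched at the two roots of $f$.
So \eqref{E:genus} reads $2-2g=2-\frac12-\frac12$, and $g=1/2$.

\medskip

(b)
A point of $\calX$ is a $G$-torsor with an equivariant map to $\calY$.
For odd $\ell$, the form $f$ is nonzero modulo $\ell$, because its discriminant is squarefree.
So it takes a value $m=f(x,y) \in \Z_\ell^\times$ at one of $(1,0)$, $(0,1)$, $(1,1)$,
and the torsor $\Spec \Z_\ell[u]/(u^2-m)$ maps equivariantly to $\calY$ by $(x:y:u)$.
At the two remaining places $\calY$ itself has a point.
Indeed, $-pqr \equiv 1 \pmod 8$ is a square in $\Q_2$,
so a primitive $2$-adic zero of $f$ gives $(x:y:0) \in \calY(\Z_2)$;
and $(1:0:\sqrt{a}) \in \calY(\R)$.

\medskip

(c)
Suppose that $\calX$ has a point over $\Lambda \colonequals \Z[1/(2pqr)]$.
Since $G_\Lambda=\mu_2$ and $\Pic \Lambda=0$,
its torsor is $\Spec \Lambda[u]/(u^2-m)$ for some $m \in \Lambda^\times$.
Over $\Q$, an equivariant map from this torsor to $\calY$ has invariant projection to $\PP^1$,
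so it has the form $(x:y:zu)$ with $x,y,z \in \Q$ and $(x,y) \ne (0,0)$.
Thus $mz^2=f(x,y)>0$. In particular $m$ is a product of powers of $2$, $p$, $q$, $r$.
Completing the square gives
\begin{equation}
\label{E:square}
  4amz^2=(2ax+by)^2+pqr\,y^2.
\end{equation}

Define a homomorphism $\psi \colon \Q^\times \to \{\pm 1\}$
by $\psi(r^i h)=\leg{h}{r}$ for $i \in \Z$ and $h$ an $r$-adic unit.
It is trivial on $2$, $p$, $q$, and $r$,
so its value on the left side of \eqref{E:square} is $\psi(a)=-1$.
On each nonzero term on the right its value is $1$.
These terms have different $r$-adic valuations, one even and one odd,
so $\psi$ takes the same value on their sum as on the term of smaller valuation.
Hence $-1=1$, a contradiction. \qed

\begin{remark}
The same proof works with $pqr$ replaced by any positive squarefree $N \equiv 7 \pmod 8$
having a prime factor $r$ such that $\leg{a}{r}=-1$
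and all other prime factors of $2N$ are squares modulo $r$.
For instance, one can take $N=7 \cdot 113$, $r=7$, and $f=3x^2+xy+66y^2$.
\end{remark}

\section{Stacks over Dedekind domains}

The following lemma is a routine application of the valuative criterion.

\begin{lemma}
\label{L:descent}
Let $\calX$ be a separated stack over $\calO$, and let $x \in \calX(k)$.
Let $A$ be a faithfully flat \'etale $\calO$-algebra.
If the image of $x$ in $\calX(A \otimes k)$ extends to some $\xi \in \calX(A)$,
then $x$ extends to a point of $\calX(\calO)$.
\end{lemma}

\begin{proof}
Let $B$ be an \'etale $\calO$-algebra, and let $\eta,\eta' \in \calX(B)$.
Then $\Spec B$ is a Dedekind scheme, and $\Isom(\eta,\eta')$ is proper over it.
By (F1), each isomorphism $\eta \to \eta'$ over $B \otimes k$ extends uniquely over $B$.

The generic fiber of $\xi$ comes from $x$, so it carries a descent datum.
Existence of extensions for $B=A \otimes A$ extends this datum
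to an isomorphism between the two pullbacks of $\xi$.
Uniqueness for $B=A \otimes A \otimes A$ gives the cocycle condition.
Since $\calX$ is a stack, $\xi$ descends to an $\calO$-point with generic fiber $x$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}

Apply Lemma~\ref{L:coordinates} to $X \colonequals \calX_k$,
and regard each element of $k$ as a point of $\Aff^1_k \subset X$.
Fix any smooth surjection $V \to \calX$ with $V$ an affine scheme of finite type over $\calO$.

\begin{proposition}
\label{P:local}
For each $v \notin S$, there is a nonempty open set $B_v \subset k_v$
with the following property:
for every $t_0 \in k \cap B_v$, there is an \'etale $\calO$-algebra $A_v$,
having a prime above $v$, such that the image of $t_0$ in $\calX(A_v \otimes k)$
extends to a point of $\calX(A_v)$.
\end{proposition}

\begin{proof}
Let $K \colonequals k_v$, and let $x \in \calX(\calO_v)$.

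\smallskip

\emph{Step 1: Lift $x$ to the chart.}
The pullback of $V \to \calX$ along $x$ is smooth and surjective over $\calO_v$.
Choose an \'etale cover of it by a scheme, and a closed point of the special fiber.
Hensel's lemma then lifts $x$ to a point $y \in V(\calO_L)$,
where $\calO_L$ is the valuation ring of a finite unramified extension $L$ of $K$.
Since $V$ is affine, $V(\calO_L)$ is open in $V(L)$.

\smallskip

\emph{Step 2: Move $y$ so that it lies above $\Aff^1(K)$.}
Let $W \colonequals V_k \times_X T$.
This is a $\G_m$-torsor over $V_k$, hence an affine scheme,
and $(\alpha,\beta) \colon W \to \Aff^2_k$ is smooth.
By Hilbert's Theorem~90, $x_K$ lifts to $T(K)$.
This lift and $y$ define a point of $W(L)$ at which $(\alpha,\beta)$ takes a value in $K^2$.
So the points of $W(L)$ above $V(\calO_L)$ form an open set whose image in $L^2$ meets $K^2$.
By (F2) this image is open, so it also meets $K^\times \times K$.
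Since $t=\beta/\alpha^n$, we obtain a point $y_1 \in V(\calO_L)$
that lies above $\Aff^1_k$ and has $t(y_1) \in K$.

\smallskip

\emph{Step 3: Move $y_1$ so that it becomes algebraic over $k$.}
The preimage of $\Aff^1_k$ in $V_k$ is smooth over $\Aff^1_k$.
So some Zariski open $V' \subset V_k$ with $y_1 \in V'(L)$ admits an \'etale morphism
\[
  (t,z_1,\dots,z_d) \colon V' \longrightarrow \Aff^{1+d}_k.
\]
By (F2), the image of $V'(L) \cap V(\calO_L)$ contains a product
$U_0 \times \dots \times U_d$ of nonempty open subsets of $L$, with $t(y_1) \in U_0$.
Put $B_v \colonequals U_0 \cap K$. It is open in $K$, and nonempty by Step~2.

Let $t_0 \in k \cap B_v$.
Being unramified, $L$ is generated over $K$ by a root of unity $\zeta$,
so the finite separable extension $k(\zeta)$ of $k$ is dense in $L$.
Choose $c_i \in U_i \cap k(\zeta)$ for $1 \le i \le d$,
and choose $y_2 \in V'(L) \cap V(\calO_L)$ above $(t_0,c_1,\dots,c_d)$.
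By \'etaleness, the coordinates of $y_2$ lie in a finite separable extension
$k' \subset L$ of $k$, and hence in $k' \cap \calO_L$.
This ring is the localization of the integral closure of $\calO$ in $k'$
at a prime above $v$, and that prime is unramified because $L/K$ is.
Inverting a suitable element of the integral closure therefore gives
an \'etale $\calO$-algebra $A_v \subset k' \cap \calO_L$, with fraction field $k'$,
that has a prime above $v$ and contains the coordinates of $y_2$.
The image of $y_2$ in $\calX(A_v)$ extends $t_0$.
\end{proof}

Since $\calX$ is of finite presentation, the inclusion $\Aff^1_k \to X$
spreads out to a morphism $\Aff^1_{\calO'} \to \calX$,
where $\calO'$ is the ring of $S'$-integers for some finite $S' \supseteq S$.
By the Chinese remainder theorem, $\calO'$ is dense in $\prod_{v \in S'-S} k_v$.
Choose $t_0 \in \calO'$ lying in $B_v$ for each $v \in S'-S$.
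Then $t_0$ extends to a point of $\calX$ over $\calO'$,
and over each of the algebras $A_v$ given by Proposition~\ref{P:local}.
The product $\calO' \times \prod_{v \in S'-S} A_v$ is \'etale and faithfully flat over $\calO$.
By Lemma~\ref{L:descent}, $t_0$ extends to a point of $\calX(\calO)$. \qed

\begin{remark}
One could replace Step~2 by choosing a chart, depending on $x$, for which $L=K$.
That such a chart exists follows from \cite[Th\'eor\`eme~6.3]{LMB00} and Hensel's lemma,
but this is again a lifting theorem of the kind proved in \cite[Proposition~9]{BP22}.
In Step~2, the only point that has to be lifted without extending its field
is a $K$-point of the generic fiber, and it is lifted to a $\G_m$-torsor.
This amounts to choosing a nonzero vector in a line.
\end{remark}

\begin{thebibliography}{LMB00}

\bibitem[BP22]{BP22}
M.~Bhargava and B.~Poonen,
\emph{The local-global principle for integral points on stacky curves},
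J. Algebraic Geom. \textbf{31} (2022), 773--782.
Numbering as in arXiv:2006.00167.

\bibitem[Chr20]{Chr20}
A.~Christensen,
\emph{A topology on points on stacks},
Ph.D. thesis, Massachusetts Institute of Technology, 2020; arXiv:2005.10231.

\bibitem[DG95]{DG95}
H.~Darmon and A.~Granville,
\emph{On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$},
Bull. London Math. Soc. \textbf{27} (1995), 513--543.

\bibitem[LMB00]{LMB00}
G.~Laumon and L.~Moret-Bailly,
\emph{Champs alg\'ebriques},
Ergeb. Math. Grenzgeb. (3), vol.~39, Springer, 2000.

\bibitem[Ols16]{Ols16}
M.~Olsson,
\emph{Algebraic spaces and stacks},
Amer. Math. Soc. Colloq. Publ., vol.~62, Amer. Math. Soc., 2016.

\bibitem[Poo17]{Poo17}
B.~Poonen,
\emph{Rational points on varieties},
Grad. Stud. Math., vol.~186, Amer. Math. Soc., 2017.

\bibitem[San]{San}
T.~Santens,
\emph{The Brauer--Manin obstruction for stacky curves},
arXiv:2210.17184.

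\bibitem[Ser79]{Ser79}
J.-P.~Serre,
\emph{Local fields},
Grad. Texts in Math., vol.~67, Springer, 1979.

\bibitem[SP]{SP}
The Stacks Project Authors,
\emph{The Stacks project},
\url{https://stacks.math.columbia.edu}.

\bibitem[WL24]{WL24}
H.~Wu and C.~Lv,
\emph{Genus one half stacky curves violating the local-global principle},
J. Th\'eor. Nombres Bordeaux \textbf{36} (2024), 835--841.

\end{thebibliography}

\end{document}
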